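# Burgers Shocks in Pinned Frenkel-Kontorova Chains at All Winding Numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the steady states of the periodically forced inviscid Burgers equation that generates the lowest energy configurations of a pinned Frenkel-Kontorova chain. For the piecewise parabolic potential, whose shock pattern had been solved at integer winding number, we obtain every steady state in closed form at every rational and irrational winding number. The number of secondary shocks obeys a single law in all mode-locking intervals. We compute which steady state is reached from a free end, and prove that for large denominators it has infinitely many shocks throughout the interval. For non-parabolic convex wells, including the cosine potential at coupling $K>\pi$, all shocks lie on one trajectory. Their number diverges logarithmically at the ends of each interval, with a coefficient fixed by the Lyapunov exponent of the ground state.

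## I. Introduction

The Frenkel-Kontorova (FK) model [1] describes particles joined by springs of natural length $\mu$ and lying in a periodic potential. The springs and the potential favor different spacings, and the mean spacing of the ground state, its winding number $\omega$, typically locks to each rational value $r/s$ over an interval of $\mu$ [2,3]. For a potential made of identical parabolas, the ground states and locking intervals are known exactly [4,5], as are the resonance areas of the associated sawtooth map [6]. The ground states have also been characterized for several parabolas per period [7].

A chain with one end held at a prescribed position carries more information. Its energy as a function of that position is the effective potential of Chou and Griffiths [8]. As particles are added, the derivative of this function evolves under a periodically forced inviscid Burgers equation [9–12], whose shocks are the end positions at which the configuration changes abruptly. For smooth forcing, Bernard [13] proved that every solution converges to a time-periodic one. The solutions inside a locking interval can be built from the two at its ends [14,15], and shocks are known to accumulate at those ends [12].

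These general results neither locate nor count the shocks. Mungan and Yolcu [16] did both for the parabolic potential with $s=1$. For general $s$ they found the segments of the profile that carry the ground state, but left open the positions of the global shocks and the numbers of secondary shocks. They also proposed treating non-parabolic wells by perturbation theory.

This article solves the first problem completely and treats the second without perturbation theory. The results are as follows.

(i) For the parabolic potential, every steady state is an explicit superposition of shifted copies of the force, at every winding number.

(ii) Rescale a locking interval to $-1\le\sigma\le1$. In the stationary state, the shock created $k$ steps ago is still distinct from the global shock exactly when $|\sigma|>1-\eta^{2k}$. Here $\eta$ depends only on the strength of the potential, so the law is the same for all $r/s$.

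(iii) For $s\ge2$ the limit depends on the initial condition, and we compute it for a free end. For large $s$ it always has infinitely many shocks, even in the middle of the interval.

(iv) For general convex wells, all shocks are images of one point. The stationary state has $s+(2\chi)^{-1}\ln[1/(1-|\sigma|)]+O(1)$ shocks per period, where $\chi$ is the Lyapunov exponent of the ground state.

Section II specifies the potentials. Section III describes their flow patterns and proves (iv). Section IV treats the parabolic potential and proves (i)–(iii). We end with a discussion, and the longer arguments are collected in the appendices.

## II. Infinite Harmonic Chains in Convex Wells

We set the period of the potential and the spring constant equal to one ($2a=\tau=1$ in Ref. [16]). The energy is

$$\mathcal H=\sum_j\Big[\tfrac12(y_{j+1}-y_j-\mu)^2+V(y_j)\Big].\tag{1}$$

A configuration is *minimal* if no finite segment can lower its energy with its ends fixed. An interior particle of a minimal segment minimizes $V(z)+z^2$ plus a linear function of $z$. It therefore lies in the closed periodic set $\mathcal C$ of points at which $V(z)+z^2$ has a supporting line from below. We assume throughout:

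> **(W)** $V$ is continuous and 1-periodic, and $\mathcal C\subset I+\mathbb Z$, where $I\subset(0,1)$ is an open interval on which $V$ is $C^3$ with $V''>0$.

The integers thus lie on the barriers, and a particle at $y\in\mathcal C$ occupies well number $\lfloor y\rfloor$. Appendix A verifies (W) for three classes:

* convex wells with $V''>0$ joined at cusps, at any strength;
* $V=K(1+\cos2\pi y)/4\pi^2$ with $K>\pi$, which gives the standard map;
* all large multiples of a $C^3$ potential with a single, nondegenerate global minimum per period.

Minimal configurations satisfy

$$y_{j+1}-2y_j+y_{j-1}=V'(y_j).\tag{2}$$

We use two consequences. The first is Aubry's crossing lemma [2]: two distinct minimal semi-infinite configurations with the same end point do not meet or cross anywhere else. Its usual proof, by exchanging pieces of the configurations, needs only Eq. (2).

The second is that the wells determine the positions. Let $\lambda_{\min}>0$ be the minimum of $V''$ on the convex hull of $\mathcal C\cap[0,1]$. If two such solutions of Eq. (2) occupy the same wells, their difference obeys $|\delta_j|<1$ and

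$$|\delta_j|\le\gamma\max(|\delta_{j-1}|,|\delta_{j+1}|),\qquad\gamma=\frac{2}{2+\lambda_{\min}}<1.\tag{3}$$

Hence the wells determine a bi-infinite configuration, and also a semi-infinite one with a given end point. If the wells agree only for $|j-n|\le N$, then $|\delta_n|\le\gamma^N$.

## III. FK Models and Shocks in the Periodically Forced Burgers Equation

### A. The Characteristic Map

Let $R(x)-\mu x$ be the lowest energy of a chain whose last spring ends at $x$, so that $R(x+1)=R(x)+\mu$. Adding a particle and a spring replaces the *state* $R$, up to a constant, by

$$TR(x)=\min_y\,[R(y)+h(y,x)],\qquad h(y,x)=V(y)+\tfrac12(x-y)^2.\tag{4}$$

This is the Hopf-Lax form of one period of the forced Burgers evolution. With $p=R'$, the profiles just before and after a kick are $u^-=p-\mu$ and $u^+=u^-+V'$. We work in the frame of the potential. After one step $R-x^2/2$ is concave, and we assume this from now on. It implies $|p-\mu|\le\frac12$.

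Let $M(x)$ be the set of minimizing $y$ in Eq. (4). Concavity of $R-x^2/2$ shows that each $y\in M(x)$ lies in $\mathcal C$, that $R$ is differentiable at $y$, and that

$$x=y+p(y)+V'(y).\tag{5}$$

The function $x^2/2-TR(x)$ is convex, and its subdifferential is the convex hull of $M(x)$. Thus $x$ is a *shock* of $TR$, meaning a point of nondifferentiability, exactly when $M(x)$ has more than one element. Otherwise $(TR)'(x)=x-y$.

These convex hulls cover the line, and by Eq. (5) they are disjoint. Setting $F(y)=x$ on the hull of $M(x)$ therefore defines a continuous nondecreasing map with $F(y+1)=F(y)+1$. It is the time-one map of the weak characteristics of Ref. [13], and it has the following *absorption property*:

> If $y\notin M(F(y))$, then $F$ is constant near $y$ and $F(y)$ is a shock of $TR$. This applies whenever $y$ is an integer or a shock of $R$.

We call $R$ a *steady state* if $T^qR=R+\text{const}$ for some $q\ge1$, and *stationary* if $TR=R+e$ with $e$ constant. A *one-sided minimizer* of a steady state is a sequence $(y_j)_{j\le0}$ with $y_{j-1}\in M(y_j)$ at each step. It is a minimal configuration. A *global minimizer* is such a sequence defined for all $j\in\mathbb Z$.

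A stationary state exists for every $\mu$, by Schauder's theorem applied to $R\mapsto TR-TR(0)$ [8]. Its map $F$ has a rotation number $\omega$, with $|F^n(y)-y-n\omega|\le1$. The excess energy

$$L(y,x)=R(y)+h(y,x)-R(x)-e\ge0\tag{6}$$

vanishes exactly when $y\in M(x)$.

A second stationary state with the same $\mu$ differs from $R$ by a bounded function. It therefore has the same $e$, and $\sum L$ is finite along its minimizers. Their limit points as $j\to-\infty$ are global minimizers of both states, so $\omega$ depends only on $\mu$. By compactness $\omega(\mu)$ is continuous, and $|\omega-\mu|\le\frac12$.

### B. A Single Family of Shocks

Consider a steady state at a given time. Let $X_k$ be the image of the barrier point $0$ under the preceding $k$ maps $F$, with $X_0=0$. We call $k$ the *age* of $X_k$. Then

$$\{\text{shocks}\}=\{X_k+m:\ k\ge1,\ m\in\mathbb Z\}.\tag{7}$$

Indeed, each $X_k$ with $k\ge1$ is a shock by the absorption property. Conversely, a shock $x$ is the end point of two distinct minimizers. By Eq. (3) they occupy different wells at some site $-k$. An integer $m$ lies between them there, and monotonicity of $F$ gives $x=X_k+m$.

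Monotonicity also shows that the minimizer ending at a point $x$ that is not a shock has

$$\lfloor y_{-k}\rfloor=\lfloor x-X_k\rfloor.\tag{8}$$

For irrational $\omega$, Appendix B shows that the stationary state is unique up to a constant and attracts every initial state. Since $F$ then has no periodic points, the $X_k$ are distinct modulo one. There are infinitely many shocks, and no two ever merge.

### C. The Edge Profiles

Now take a stationary state with $\omega=r/s$ in lowest terms. If $y_j$ is a minimizer, so is $y_{j-s}+r$, and a strict inequality between the two persists at all earlier sites. Hence $y_{j-ls}+lr$ is eventually monotone in $l$, and it is bounded. Every minimizer is therefore backward asymptotic to a periodic global minimizer.

The points of a periodic global minimizer and its integer translates can be labeled in increasing order so that

$$x_{-1}<0<x_0,\qquad x_{\alpha+s}=x_\alpha+1,\qquad F(x_\alpha)=x_{\alpha+r}.\tag{9}$$

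The wells are then $\lfloor x_\alpha\rfloor=\lfloor\alpha/s\rfloor$. By Eq. (3) this ground state is unique and independent of $\mu$. No $x_\alpha$ is a shock, so $F$ maps the *gap* $\Gamma_\alpha=(x_{\alpha-1},x_\alpha)$ onto $\Gamma_{\alpha+r}$.

Suppose that $F^s(y)=y+r$ at a point $y$ inside a gap. Its orbit is not a global minimizer, so the absorption property makes $F^s$ constant near $y$. Thus $F^s-\mathrm{id}-r$ changes sign at $y$.

Let $\mu_+$ be the largest $\mu$ with $\omega\le r/s$, and let $R_+$ be a limit of stationary states as $\mu\downarrow\mu_+$. Those states have $F^s>\mathrm{id}+r$ everywhere, so no sign change is possible in the limit. Define $\mu_-$ and $R_-$ in the same way from the other side. Inside the gaps we then have

$$F_-^s(y)<y+r<F_+^s(y).\tag{10}$$

Traced backwards, the minimizers of $R_+$ approach the left edges of the gaps and those of $R_-$ approach the right edges. The crossing lemma gives $p_+>p_-$ inside the gaps, including for the one-sided limits at shocks. So $D=R_+-R_-$ is strictly increasing.

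The ground state is a minimizer for both states, which gives $D(x_{\alpha+r})=D(x_\alpha)+e_--e_+$. Since $r$ and $s$ are coprime, all gaps enclose the same area between the two profiles:

$$E=D(x_\alpha)-D(x_{\alpha-1})=(\mu_+-\mu_-)/s>0.\tag{11}$$

We use this area as a coordinate on $\Gamma_\alpha$,

$$\psi(x)=\frac2E\,[D(x)-D(x_{\alpha-1})]-1\in(-1,1).\tag{12}$$

If $y\in M_+(x)$, then $L_+(y,x)=0\le L_-(y,x)$, and the reverse holds for $y\in M_-(x)$. Consequently

$$\psi(x)\ge\psi(y)\ \text{ for }y\in M_+(x),\qquad\psi(x)\le\psi(y)\ \text{ for }y\in M_-(x).\tag{13}$$

### D. Steady-State Flow Patterns

We now glue the edge profiles, in a time-periodic version of the construction in Refs. [14,15]. Choose $\sigma_\alpha=\sigma_{\alpha+s}\in[-1,1]$, and let $\xi_\alpha$ be the point of $\overline\Gamma_\alpha$ where $\psi=\sigma_\alpha$. Let $R_\sigma$ have derivative $p_+$ on $(x_{\alpha-1},\xi_\alpha)$ and $p_-$ on $(\xi_\alpha,x_\alpha)$. Its mean slope $\mu$ satisfies

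$$\bar\sigma\equiv\frac1s\sum_{\alpha=0}^{s-1}\sigma_\alpha=\frac{\mu-\mu_c}{\Delta},\qquad\mu_c=\frac{\mu_++\mu_-}2,\quad\Delta=\frac{sE}2.\tag{14}$$

On $\overline\Gamma_\alpha$ we can write $R_\sigma=\min(R_++a_+,R_-+a_-)$, with $a_+$ fixed by matching at $x_{\alpha-1}$ and $a_-$ by matching at $x_\alpha$. Because $p_-\le R_\sigma'\le p_+$, this minimum is a lower bound for $R_\sigma$ on the whole line.

For $x\in\Gamma_{\alpha+r}$, both $M_+(x)$ and $M_-(x)$ lie in $\Gamma_\alpha$, where the bound is exact. Hence $TR_\sigma=\min(R_++a_++e_+,\,R_-+a_-+e_-)$ on $\Gamma_{\alpha+r}$. The two branches cross at the same value of $\psi$ as before, so

$$TR_\sigma=R_{\sigma'}+\text{const},\qquad\sigma'_{\alpha+r}=\sigma_\alpha.\tag{15}$$

Every $R_\sigma$ is thus a steady state, and the locking interval is exactly $[\mu_-,\mu_+]$. By Eq. (13), the minimizers of $R_\sigma$ are those of $R_+$ to the left of $\xi_\alpha$ and those of $R_-$ to its right.

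Appendix B shows that every initial state converges to one of the periodic orbits (15), so there are no other steady states. The only stationary one has $\sigma_\alpha=\bar\sigma$ for all $\alpha$.

### E. The Number of Shocks

By Eq. (7), the shocks of $R_\pm$ are the points $X_k^\pm=F_\pm^k(0)\in\Gamma_{kr}$ with $k\ge1$, and their translates. Put $\sigma_k^\pm=\psi(X_k^\pm)$.

The largest element of $M_+(X_{k+1}^+)$ lies strictly to the right of $X_k^+$, by the absorption property. Equation (13) then gives $\sigma_{k+1}^+>\sigma_k^+$, and the argument for $R_-$ is symmetric:

$$\cdots<\sigma_2^-<\sigma_1^-<\psi(0)<\sigma_1^+<\sigma_2^+<\cdots.\tag{16}$$

By Eq. (10), $\sigma_k^\pm\to\pm1$.

The shocks in one gap form a *shock tree* in the terminology of Ref. [16]. Suppose $|\sigma_\alpha|<1$. Then $\Gamma_\alpha$ contains the *global shock* $\xi_\alpha$, together with those $X_k^+$ in the gap that have $\sigma_k^+<\sigma_\alpha$ and those $X_k^-$ that have $\sigma_k^->\sigma_\alpha$. By Eq. (16), these *secondary shocks* all lie on one side of $\xi_\alpha$.

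As the tree moves from gap to gap, the ages of its secondary shocks run through $1,\dots,\kappa(\sigma_\alpha)$, where

$$\kappa(\sigma)=\#\{k\ge1:\ \sigma_k^+<\sigma\ \text{ or }\ \sigma_k^->\sigma\}.\tag{17}$$

If $|\sigma_\alpha|=1$, the gap carries an edge profile and has infinitely many shocks. We call such a tree *saturated*.

Inside the locking interval, the stationary state therefore has exactly $s+\kappa(\bar\sigma)$ shocks per period. Let $e^{\pm\chi s}$ be the multipliers of the ground state as a periodic orbit of Eq. (2). It is hyperbolic, since $V''>0$ along it. Appendix C proves that

$$1\mp\sigma_k^\pm\asymp e^{-2\chi k},\qquad\text{hence}\qquad\kappa(\sigma)=\frac1{2\chi}\ln\frac1{1-|\sigma|}+O(1).\tag{18}$$

Here $\asymp$ means that the ratio stays between positive constants. These constants and the $O(1)$ term depend on $V$ and $r/s$.

## IV. Burgers Description of the FK Model with Parabolic Potential

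### A. Parameterization of the Profile

Let $V(y)=\frac\lambda2(y-\lfloor y\rfloor-\frac12)^2$. Define $\eta\in(0,1)$, $\Lambda$ and $G$ by

$$\eta+\frac1\eta=2+\lambda,\qquad\Lambda=\frac{1-\eta}\eta=\frac\lambda{1-\eta},\qquad G=\frac{1-\eta}{1+\eta}.$$

With $w_j=\lfloor y_j\rfloor+\frac12$, Eq. (2) becomes $y_{j+1}-(\eta+\eta^{-1})y_j+y_{j-1}=-\lambda w_j$. For any sequence $w$ of at most linear growth, the solution of at most linear growth is $y_j=G\sum_m\eta^{|j-m|}w_m$. Factorizing the difference operator gives

$$y_{j+1}-y_j/\eta=-\lambda\sum_{k\ge0}\eta^kw_{j-k},\tag{19}$$

which holds for semi-infinite solutions as well.

Apply this to the minimizer ending at $y_0=x$, with $y_1=x+p(x)+V'(x)$, and use Eq. (8). In any steady state we obtain

$$p(x)+V'(x)=\Lambda x-\lambda\sum_{k\ge0}\eta^k\big(\lfloor x-X_k\rfloor+\tfrac12\big).\tag{20}$$

Averaging over a period gives $\mu=\lambda\sum_{k\ge0}\eta^kX_k$, and therefore

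$$\boxed{\,u^+(x)=\sum_{k\ge0}\eta^k\,V'(x-X_k).\,}\tag{21}$$

The term $k=0$ is the discontinuity inserted by the kick, which we count as a shock of age zero. It remains to find the $X_k$.

### B. The Shocks of the Edge Profiles

Write $[\![t]\!]=\frac12(\lfloor t\rfloor+\lceil t\rceil)$. In an edge profile the $X_k$ are distinct modulo one, so the interval $F^{-1}(X_{k+1})$ contains $X_k$ and no other discontinuity.

The two ends of this interval have equal energy in Eq. (4). This equal-area condition, with equal slopes on the two sides, makes $X_{k+1}$ the mean of the two limits of $y+p(y)+V'(y)$ at $X_k$. That is the Rankine-Hugoniot condition, and by Eq. (20) it reads

$$X_{k+1}-X_k/\eta=-\lambda\sum_{j\ge0}\eta^j\,[\![X_k-X_j]\!].\tag{22}$$

The right side depends only on the order of the shocks, which we know. The point $X_k^\pm$ lies in $\Gamma_{kr}$, and Eq. (10) orders the shocks within a gap. Hence $[\![X_k^\pm-X_j^\pm]\!]=w^\pm_{k-j}$, where

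$$w_n^\pm=[\![nr/s]\!]\pm\tfrac12\,\mathrm{sgn}(n)\,\mathbf 1_{s\mid n}.$$

Equation (22) is now of the form (19). The sequence $G\sum_m\eta^{|k-m|}w_m^\pm$ solves it and vanishes at $k=0$, because $w^\pm$ is odd. It therefore equals $X_k^\pm$.

For any real $\omega$, define

$$\bar X_k=G\sum_{m\in\mathbb Z}\eta^{|k-m|}[\![m\omega]\!],\qquad\mu_c(\omega)=\lambda\sum_{k\ge0}\eta^k\bar X_k=\lambda G\sum_{n\ge1}n\eta^n[\![n\omega]\!].\tag{23}$$

The last equality uses $\sum_{k\ge0}\eta^k(\eta^{|k-n|}-\eta^{k+n})=n\eta^n$ and recovers Aubry's staircase [4]. For $\omega=r/s$, put

$$\rho=\eta^s,\qquad b=\frac G{2(1-\rho)},\qquad g_k=b\,(\eta^k+\eta^{s-k})\quad(0\le k\le s),$$

and extend $g_k$ with period $s$. Summing the terms with $s\mid m$ gives

$$X_k^\pm=\bar X_k\pm(g_k-g_0\eta^k).\tag{24}$$

Letting $k\to\infty$ within a residue class shows that $\Gamma_{kr}$ has midpoint $\bar X_k$ and half-width $g_k$. The center of the locking interval is $\mu_c(r/s)$.

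### C. Steady-State Flow Pattern for All $r/s$

By Eq. (20), the difference $p_+-p_-$ on $\Gamma_{kr}$ is symmetric about the midpoint. At distance $\ell\le g_k$ from the right edge it equals $\lambda\sum\eta^j$, summed over the ages $j\equiv k\pmod s$ with $g_0\eta^j<\ell$.

Let $j\ge0$ be the smallest age in this class with $g_0\eta^j\le\ell$. The area between that point and the right edge is

$$\frac E2(1-\psi)=\lambda\sum_{i\ge0}\eta^{j+is}\big(\ell-g_0\eta^{j+is}\big)=\frac\lambda{1-\rho}\big(\eta^j\ell-b\eta^{2j}\big).\tag{25}$$

At the midpoint we have $\psi=0$, $\ell=g_k$ and $j=k\bmod s$. This gives

$$\frac E2=\frac{\lambda b\rho}{1-\rho},\qquad\Delta=\frac{\lambda G\,s\rho}{2(1-\rho)^2},$$

the known half-width of the interval [4,6]. At the shock $X_j^+$ we have $\ell=g_0\eta^j$, and all dependence on $r$ and $s$ cancels:

$$\boxed{\,\sigma_k^\pm=\pm(1-\eta^{2k}).\,}\tag{26}$$

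For $0<|\sigma|<1$, the number $\kappa(\sigma)$ is thus determined by

$$1-\eta^{2\kappa}<|\sigma|\le1-\eta^{2\kappa+2}.\tag{27}$$

Just after a kick, the stationary state has $s+\kappa(\bar\sigma)+1$ shocks per period. At the center of the interval it has only the $s$ global ones.

Solving Eq. (25) for $\ell$ locates the global shocks. For $\alpha=kr$ and $|\sigma_\alpha|<1$,

$$\xi_\alpha=\bar X_k+\mathrm{sgn}(\sigma_\alpha)\Big\{g_k-b\big[\eta^j+\rho\,(1-|\sigma_\alpha|)\,\eta^{-j}\big]\Big\},\tag{28}$$

where $j\ge0$ is the smallest integer with $j\equiv k\pmod s$ and $\eta^{2j}\le1-|\sigma_\alpha|$. For $\sigma_\alpha=\pm1$, the point $\xi_\alpha$ is the edge $\bar X_k\pm g_k$.

The minimizers of $R_\sigma$ switch from those of $R_+$ to those of $R_-$ at $\xi_\alpha$. Equation (8) therefore gives

$$X_k=\mathrm{median}\{X_k^-,\ \xi_{kr},\ X_k^+\}.\tag{29}$$

Equations (21), (24), (28) and (29) give every steady state at rational winding number. For $s=1$ they reduce, after shifting the origin by half a period, to the secondary shocks, global shock and $\kappa$-intervals of Ref. [16].

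### D. Irrational Winding Numbers and One-Sided Minimizers

The stationary state is unique for each $\mu$, so by compactness its $X_k$ depend continuously on $\mu$. At the center of a locking interval, Eq. (29) gives $X_k=\bar X_k$. Letting $r/s$ tend to an irrational $\omega$, we obtain

$$\mu=\mu_c(\omega),\qquad X_k=\bar X_k.\tag{30}$$

The function $\mu_c(\omega)$ is increasing and unbounded in both directions, and its jumps are exactly the locking intervals. Every value of $\mu$ has thus been covered.

Equation (8) now supplies the wells of every one-sided minimizer. Solving Eq. (2) with $y_0=x$ gives

$$y_{-k}=\eta^kx+G\sum_{j\ge1}\big(\eta^{|k-j|}-\eta^{k+j}\big)\big(\lfloor x-X_j\rfloor+\tfrac12\big).\tag{31}$$

At a shock, the two one-sided limits of this formula are both minimizers.

### E. The Flow Pattern Selected by a Free End

For $s\ge2$ and $|\bar\sigma|<1$, Eq. (14) leaves an $(s-1)$-parameter family of steady states, so the initial condition is not forgotten. The initial condition of Ref. [16] is $u^-=0$, that is $R=\mu x$. It describes a chain grown from a free end.

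Let $v_k=\bar X_{k+1}-\bar X_k$, and define an $s$-periodic sequence by

$$\tilde\sigma_{kr}=\frac{2(1+\eta)(1-\rho)}{\lambda\,\eta^k}\,(\mu-v_{k-1}),\qquad k=1,\dots,s.\tag{32}$$

Let $H^0$ be any sequence with $H^0_\alpha-H^0_{\alpha-1}=\tilde\sigma_\alpha$. Appendix D proves that the limit, at times divisible by $s$, is the state $R_\sigma$ with

$$\sigma_\alpha=H_\alpha-H_{\alpha-1},\qquad H_\alpha=\min_\delta\big(H^0_\delta+|\alpha-\delta|\big).\tag{33}$$

Thus $H$ is the largest sequence below $H^0$ with slopes in $[-1,1]$. If the minimum for some $\alpha$ is attained at $\delta\ne\alpha$, then $H$ has slope $\pm1$ between these indices. It follows that *a saturated tree occurs if and only if some* $|\tilde\sigma_\alpha|\ge1$.

For large $s$ this cannot be avoided. Suppose that $s\ge3$ and that all $|\tilde\sigma_\alpha|\le1$. Put $\epsilon_i=v_i-\mu$. Since $\bar X_k$ is odd in $k$, we have $v_{s-1-i}=v_i$, and Eq. (32) gives

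$$|\epsilon_i|\le\frac{\lambda\,\eta^{s-i}}{2(1+\eta)(1-\rho)},\qquad i=0,1,2.$$

With $\bar w_k=[\![kr/s]\!]$, Eq. (23) implies $\epsilon_k-\epsilon_{k-1}=\lambda(\bar X_k-\bar w_k)$. Also $2\bar X_1-\bar X_2=\epsilon_0-\epsilon_1$. Eliminating $\bar X_1$ and $\bar X_2$, we find

$$\lambda(2\bar w_1-\bar w_2)=(\lambda+2)\epsilon_0-(\lambda+3)\epsilon_1+\epsilon_2.$$

For $s\ge3$, both $\bar w_1$ and $\bar w_2$ are half-odd integers, so the left side has modulus at least $\lambda/2$. The identity $(\lambda+2)\eta^2+(\lambda+3)\eta+1=(1+\eta)(2+\eta^2)$ then yields $1-\eta^s\le\eta^{s-2}(2+\eta^2)$. We conclude that if

$$s\ge3\quad\text{and}\quad\eta^{s-2}+\eta^s<\tfrac12,\tag{34}$$

then *the state reached from a free end has infinitely many shocks for every $\mu$ in the locking interval.* At any given $\lambda$, condition (34) fails for only finitely many $s$.

As an example, take the parameters of Fig. 7 of Ref. [16]: $r/s=2/5$, $\lambda=0.2$ and $\mu=0.39$. Then $\eta\approx0.6417$ and $(v_0,\dots,v_4)=(121,115,132,115,121)/302$. Equations (32) and (33) give, for $\alpha=0,\dots,4$,

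$$\tilde\sigma\approx(-1.43,\,-2.61,\,-0.24,\,0.79,\,0.33),\qquad\sigma\approx(-1,\,-1,\,-0.24,\,0.08,\,-1).$$

Three cyclically adjacent trees are saturated. The other two have their branches on opposite sides, and each contains two shocks at its insertion time.

Mungan and Yolcu reported that both orientations coexist and that the trees contain $2,8,7,8,2$ shocks. By Eq. (26), a count of seven or more requires $1-|\sigma_\alpha|<\eta^{50}\approx2\times10^{-10}$. Their three large counts are therefore consistent with saturated trees seen at finite length and precision.

## V. Discussion

When the particles are confined to one convex well per period, every shock descends from the barrier between wells. The flow pattern is then a single trajectory of a monotone map. In a locking interval it follows an edge trajectory until it meets a global shock, and Eq. (17) says when this happens. For parabolic wells the trajectory obeys a linear recursion, which accounts for the closed forms and for the universal thresholds (26).

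The accumulation of shocks has been regarded as the signature of the end of a locking interval [12,16]. Equation (18) confirms this for the stationary state and gives the rate. For time-periodic states it fails, because a single tree can be saturated while $\mu$ is far from either end, and a free end forces this under condition (34).

We have not treated weakly pinned smooth potentials, such as the cosine with $K\le\pi$, or potentials with several competing wells per period. There the well numbers need not determine the configuration, and the proof of Eq. (7) does not apply.

## Appendix A: Potentials with Convex Wells

A point $y$ lies in $\mathcal C$ when, for some $c$ and all $z$,

$$V(z)+(z-y)^2\ge V(y)+c\,(z-y).\tag{A1}$$

If $V$ is periodic, and $C^3$ with $V''>0$ on $[0,1]$, its slope jumps downward at the integers. Equation (A1) fails there, so (W) holds with $I=(0,1)$. The avoidance of cusps was noted in Ref. [7].

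For $V=K(1+\cos2\pi y)/4\pi^2$ we must have $c=V'(y)$. For $0<y\le\frac14$, the choice $z=-y$ requires $K\sin2\pi y\le4\pi y$. This fails when $K>\pi$, because $\sin2\pi y\ge4y$. At $y=0$, Eq. (A1) fails because $V''(0)+2<0$. By symmetry, (W) holds with $I=(\frac14,\frac34)$. Confinement of this kind underlies Goroff's hyperbolicity theorem [17].

In general, $z=y\pm1$ gives $|c|\le1$. Taking $z$ to be the nearest global minimum then gives $V(y)-\min V\le\frac34$. For $V=gV_0$ with $g$ large, $\mathcal C$ therefore lies in an arbitrarily small neighborhood of the global minima of $V_0$. This proves (W) for the third class, with the origin placed away from the minimum.

## Appendix B: Convergence to a Steady State

For smooth forcing, convergence is Bernard's theorem [13]. We give a direct proof that allows cusps and identifies the limit.

Fix a stationary state $R$ and an initial state $R_{\rm in}$ with the same $\mu$. The periodic functions $\Phi_n=T^nR_{\rm in}-ne-R$ satisfy

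$$\Phi_{n+1}(x)=\min_y\,[\Phi_n(y)+L(y,x)].\tag{B1}$$

They are uniformly bounded and 1-Lipschitz. Along a global minimizer $y$ of $R$, the values $\Phi_n(y_n)$ decrease to a limit $d(y)$.

Any sequence $n_i\to\infty$ has a subsequence along which $\Phi_{n_i+j}\to\Phi_j^\infty$ for every $j\in\mathbb Z$. The limit again satisfies Eq. (B1). Along its one-sided minimizers $\sum L$ is finite, so as $j\to-\infty$ they accumulate only on global minimizers of $R$.

**Irrational $\omega$.** Let $\varphi$ be the monotone semiconjugacy with $\varphi\circ F=\varphi+\omega$ and $\varphi(0)=0$. A global minimizer with phase $\theta=\varphi(y_0)$ has $\lfloor y_j\rfloor=\lfloor\theta+j\omega\rfloor$, with at most one exception. Every phase occurs, since the set of phases is closed and invariant under adding $\omega$ and integers.

If two phases differ by a small $\epsilon$, the wells differ on a set of sites of density $\epsilon$. They therefore agree on arbitrarily late windows of length $1/(2\epsilon)$. By Eq. (3), the two values of $d$ differ by $O(\gamma^{1/(4\epsilon)})$, and they coincide if $\epsilon=0$. Dividing any phase difference into $N$ equal parts and letting $N\to\infty$ shows that $d$ is constant.

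By Dini's theorem, the convergence to $d$ is uniform over the global minimizers, so $\Phi_j^\infty=d$ on them. Following a minimizer of $R$ backwards from any $x$ gives $\Phi_0^\infty(x)\le d$. Following a minimizer of the limit gives $\Phi_0^\infty(x)\ge d$. Hence $\Phi_n\to d$ uniformly.

**Rational $\omega$.** Take the $n_i$ divisible by $s$. Then $\Phi_j^\infty(x_{\alpha+jr})=d_\alpha$ is independent of $j$ and of the subsequence, so the ground states are minimizers of the limit.

A minimizer of the limit ending at $x\in\Gamma_\alpha$ thus stays in the gaps $\Gamma_{\alpha+jr}$. Every global minimizer of $R$ is backward asymptotic to a ground state. The minimizer of the limit therefore comes arbitrarily close to one of the two edges at arbitrarily early times.

The functions $\Psi_j^\pm=R+\Phi_j^\infty-R_\pm+j(e-e_\pm)$ satisfy Eq. (B1) with $L_\pm$ in place of $L$. As $j$ increases, they are constant along the ground states, nonincreasing along minimizers of $R_\pm$, and nondecreasing along minimizers of the limit. By Eq. (10), the first two properties give

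$$\Psi_0^+(x)\le\Psi_0^+(x_{\alpha-1})\equiv a_+,\qquad\Psi_0^-(x)\le\Psi_0^-(x_\alpha)\equiv a_-.$$

The third property gives equality in at least one of these. Hence $R+\Phi_0^\infty=\min(R_++a_+,R_-+a_-)$ on $\overline\Gamma_\alpha$, with the first branch attained at the left edge and the second at the right edge.

Up to a constant, this is a state $R_\sigma$. It is determined by the $d_\alpha$, so the whole sequence $\Phi_{ns}$ converges.

## Appendix C: Asymptotics of the Thresholds

We treat $R_+$; the argument for $R_-$ is symmetric.

The intervals $F_+^{-k}(X_k^+)$ contain $0$ and increase with $k$. By Eq. (10) they lie to the left of $X_s^+-r$. The right end of the $k$th interval lies on the rightmost minimizer ending at $X_k^+$. These ends therefore converge to a point $z_0$ whose orbit $z_k=F_+^k(z_0)$ satisfies $z_k\in M_+(z_{k+1})$.

No $z_k$ is a shock or an integer, so

$$X_k^+<z_k\le X_{k+s}^+-r,\qquad\sigma_k^+<\psi(z_k)\le\sigma_{k+s}^+.$$

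It suffices to estimate $1-\psi(z_k)$. The orbit $z_k$ converges to the ground state $x_{kr}$ and so lies on its stable manifold. The map defined by Eq. (2) is $C^2$ near this hyperbolic orbit, which gives $x_{kr}-z_k\asymp e^{-\chi k}$.

Fix $k$. Let $y_j=z_j$ for $j\ge k$, and for $j\le k$ let $y_j$ be the minimizer of $R_-$ ending at $z_k$. This configuration approaches $x_{jr}$ in both directions. Summing $L_-=0$ over the past and $L_+=0$ over the future gives

$$\frac E2\,[1-\psi(z_k)]=D(x_{kr})-D(z_k)=\sum_{j\in\mathbb Z}\big[h(y_j,y_{j+1})-h(x_{jr},x_{(j+1)r})\big].\tag{C1}$$

By Eq. (16), neither an integer nor a shock of $R_-$ lies between $z_j$ and $x_{jr}$ for any $j\ge k$. With Eq. (8), this shows that $y$ occupies the same wells as the ground state.

Put $\delta_j=x_{jr}-y_j$. Equation (3) holds at all sites $j\ne k$ and gives $|\delta_j|\le\gamma^{|j-k|}\delta_k$. In the Taylor expansion of Eq. (C1), the linear term vanishes by Eq. (2). The remainder is

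$$\tfrac12\sum_j\big[(\delta_{j+1}-\delta_j)^2+q_j\delta_j^2\big],$$

with the $q_j$ bounded and $q_j\ge\lambda_{\min}$. This is comparable to $\delta_k^2\asymp e^{-2\chi k}$, which proves Eq. (18).

## Appendix D: The Energy of a Free End

Let $n$ run through the multiples of $s$. Let $h_n(y,x)$ be the minimum of $\sum h$ over paths of $n$ steps from $y$ to $x$, and let $n\bar e$ be its value along the ground state. The limit state takes the values

$$c_\alpha=\inf_{n,\,y}\,\big[\mu y+h_n(y,x_{\alpha+nr})-n\bar e\big]\tag{D1}$$

at the points $x_\alpha$, since the minimum over $y$ is nonincreasing in $n$. Put $\bar R=\frac12(R_++R_-)$. By the definition of $R_\sigma$, the numbers $\sigma_\alpha$ are the increments of $H_\alpha=\frac2E[c_\alpha-\bar R(x_\alpha)]$.

Define $A_\beta(x)=\inf_n[h_n(x_{\beta-nr},x)-n\bar e]$. Then

$$A_\beta(x)=R_\pm(x)-R_\pm(x_\beta)\qquad\text{for }\pm(x-x_\beta)\ge0.\tag{D2}$$

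Indeed, the difference between the two sides is the infimum of $\sum L_\pm\ge0$ over the admissible paths. It can be made arbitrarily small by following minimizers of $R_\pm$ backwards through the successive gaps, with small jumps at their edges. In particular,

$$A_\delta(x_\alpha)=\bar R(x_\alpha)-\bar R(x_\delta)+\tfrac E2\,|\alpha-\delta|.\tag{D3}$$

The potential is even, so $-x_\alpha=x_{-\alpha-1}$ and $h_n(y,x)+V(x)=h_n(-x,-y)+V(y)$. Equation (D1) becomes

$$c_\alpha+V(x_\alpha)=\inf_xQ(x),\qquad Q=A_{-\alpha-1}+V-\mu x.$$

By Eqs. (20) and (D2), $Q$ consists of parabolas of curvature $\Lambda$ joined at downward kinks. It is their lower envelope, so its infimum is the infimum of their vertex heights.

Crossing a kink of age $j$ from left to right changes the vertex height by

$$(\lambda\eta^j/\Lambda)\,(X_{j+1}-X_j-\mu),$$

because the slope jumps by $-\lambda\eta^j$ and has mean $X_{j+1}-X_j-\mu$ there. Within one gap, Eq. (24) gives $X_{j+1}^\pm-X_j^\pm=\text{const}\pm g_0(1-\eta)\eta^j$. As we cross a gap moving away from $x_{-\alpha-1}$, the age $j$ increases, so the sign of the increments can change only from positive to negative. The infimum over the gap is therefore reached by one of the two parabolas tangent at its edges.

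At $x_\beta$, the slope of $Q$ is $x_{\beta+r}-x_\beta-\mu$. Setting $\beta=-\delta-1$ and applying the reflection once more, we obtain

$$c_\alpha=\min_\delta\big[c_\delta^0+A_\delta(x_\alpha)\big],\qquad c_\delta^0=\mu x_\delta-\frac{(x_\delta-x_{\delta-r}-\mu)^2}{2\Lambda}.$$

Together with Eq. (D3), this is Eq. (33) with $H_\delta^0=\frac2E[c_\delta^0-\bar R(x_\delta)]$. The minimum is attained because $H^0$ has mean slope $\bar\sigma\in(-1,1)$.

It remains to compute the increments of $H^0$. Take $\alpha=kr$ with $1\le k\le s$. The edges of $\Gamma_\alpha$ are $\bar X_k\pm g_k$, and the spring lengths $x_\delta-x_{\delta-r}$ there are $v_{k-1}\pm(g_k-g_{k-1})$.

By Eqs. (20) and (24), $\bar R'$ is a constant plus an odd function about the midpoint. Hence $\bar R(x_\alpha)-\bar R(x_{\alpha-1})=2g_kv_{k-1}$, and

$$\frac E2\big(H_\alpha^0-H_{\alpha-1}^0\big)=2(\mu-v_{k-1})\Big[g_k+\frac{g_k-g_{k-1}}\Lambda\Big]=2b(1+\eta)\,\eta^{s-k}(\mu-v_{k-1}).$$

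Dividing by $E/2=\lambda b\rho/(1-\rho)$ gives Eq. (32).

## References

1. J. Frenkel and T. Kontorova, Zh. Eksp. Teor. Fiz. **8**, 1340 (1938).
2. S. Aubry and P. Y. Le Daeron, Physica D **8**, 381 (1983).
3. J. N. Mather, Topology **21**, 457 (1982).
4. S. Aubry, J. Phys. C **16**, 2497 (1983).
5. I. C. Percival, in *Nonlinear Dynamics and the Beam-Beam Interaction*, edited by M. Month and J. C. Herrera (AIP, New York, 1979), p. 302.
6. Q. Chen and J. D. Meiss, Nonlinearity **2**, 347 (1989).
7. R. B. Griffiths, H. J. Schellnhuber and H. Urbschat, arXiv:cond-mat/9707227.
8. W. Chou and R. B. Griffiths, Phys. Rev. B **34**, 6219 (1986).
9. H. R. Jauslin, H. O. Kreiss and J. Moser, Proc. Symp. Pure Math. **65**, 133 (1999).
10. W. E, Commun. Pure Appl. Math. **52**, 811 (1999).
11. A. N. Sobolevskii, Sb. Math. **190**, 1487 (1999).
12. J. Bec and K. Khanin, Phys. Rep. **447**, 1 (2007).
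13. P. Bernard, *The asymptotic behaviour of solutions of forced Burgers equation on the circle*, arXiv:math/0303350.
14. J. Zhang, *Global behaviors of weak KAM solutions for exact symplectic twist maps*, arXiv:2004.02078.
15. M. Zavidovique, *Discrete and continuous weak KAM theory*, arXiv:2308.06356; M.-C. Arnaud and M. Zavidovique, *Weak K.A.M. solutions and minimizing orbits of twist maps*, arXiv:2209.11544.
16. M. Mungan and C. Yolcu, *Frenkel-Kontorova models, pinned particle configurations and Burgers shocks*, arXiv:0910.5393.
17. D. L. Goroff, Ergodic Theory Dynam. Systems **5**, 337 (1985).
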